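\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\def\pp{{\underline{p}}}
\def\cc{{\underline{c}}}
\def\P{{\mathbb P}}
\def\Z{{\mathbb Z}}
\def\Q{{\mathbb Q}}
\def\C{{\mathbb C}}
\def\m{{\mathfrak m}}
\def\cS{{\cal S}}
\def\cA{{\cal A}}
\def\cC{{\cal C}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\newenvironment{corollary}
{\smallskip\noindent{\bf Corollary\/}.}{\smallskip\par}
\newenvironment{example}
{\smallskip\noindent{\bf Example\/}.}{\smallskip\par}
\newenvironment{proof}
{\noindent{\bf Proof\/}.}{{ $\Box$}\smallskip\par}
\newenvironment{PROOF}
{\noindent{\bf Proof of Theorem 1\/}.}{{ $\Box$}\smallskip\par}

\title{The embedding dimension of a generic weighted homogeneous
surface singularity with rational homology sphere link\footnote{Math.
Subject Class. 14J17, 32S25, 13A02. Keywords: weighted homogeneous
singularities, embedding dimension, Seifert invariants, Poincar\'e
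series.}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\sloppy
\maketitle

In \cite{NO}, N\'emethi and Okuma studied the minimal sets of
generators of the graded ring of a weighted homogeneous surface
singularity whose link is a rational homology sphere. Extending
results of \cite{Wag} and \cite{VD}, they expressed the degrees of the
generators, and hence the embedding dimension, through the Seifert
invariants for several classes of such singularities. They also showed
that in general these numbers depend on the points at which the legs
of the resolution graph meet the central curve (for this dependence
see also \cite{OD}). The values at a generic configuration of points
are invariants of the link, but the problem of describing them
combinatorially was left open. Here we solve this problem for
arbitrary Seifert invariants. The main tool comes from coding theory:
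it is the GM-MDS theorem of \cite{Lov} and \cite{YH}, used in the way
introduced in \cite{BGM}. We also show that the formula obtained
implies that theorem in characteristic zero, and that the values at
special configurations encode solvability of systems of algebraic
equations. Only weighted homogeneous singularities are considered; the
splice quotients with higher order terms, which are also discussed in
\cite{NO}, are not covered.

Let $(\cS,0)$ be a normal complex surface singularity with a good
$\C^*$-action whose link is a rational homology sphere. It has a
resolution with a star-shaped dual graph. The central curve is a
projective line; denote its self-intersection number by $-b$. Let $n$
be the number of legs and let $(\alpha_i,\beta_i)$ be the Seifert pair
of the $i$-th leg. Thus $0<\beta_i<\alpha_i$ are coprime, and the
Hirzebruch--Jung continued fraction of $\alpha_i/\beta_i$ lists the
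negatives of the self-intersection numbers along the leg, starting
from the centre. Put
$$
\theta_i=\beta_i/\alpha_i\,,\qquad e=b-\sum_{i=1}^n\theta_i\,,\qquad
d_l=lb-\sum_{i=1}^n\lceil l\theta_i\rceil\quad (l\in\Z).
$$
One has $e>0$. For $n\ge 3$ the Seifert invariants $b$,
$(\alpha_i,\beta_i)$ are determined by the oriented link \cite{Neu}.
For $n\le 2$ the singularity is a cyclic quotient.

Choose an affine coordinate $x$ on the central curve in which the legs
meet it at finite points $p_1,\ldots,p_n$, and write
$\pp=(p_1,\ldots,p_n)$. Let $V_d\subset\C[x]$ be the space of
polynomials of degree at most $d$ (it is zero for $d<0$). By
\cite{Pin}, the graded ring of the singularity is
\begin{equation}\label{ring}
R=\bigoplus_{l\ge 0}R_l\subset\C[x,T],\qquad
R_l=T^l\cdot\prod_{i=1}^n(x-p_i)^{\lceil l\theta_i\rceil}\cdot V_{d_l}\,,
\end{equation}
and all Seifert invariants with $e>0$ and all configurations $\pp$ of
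distinct points occur. Let $\m=\bigoplus_{l>0}R_l$ and let
$$
P_{\pp}(t)=\sum_{l>0}\dim(\m/\m^2)_l\cdot t^l .
$$
The coefficient of $t^l$ is the number of elements of degree $l$ in a
minimal set of homogeneous generators of $R$, and $P_{\pp}(1)$ is the
embedding dimension of $(\cS,0)$.

For integers $k$ and $k'$, the difference
$\lceil k\theta_i\rceil+\lceil k'\theta_i\rceil-
\lceil (k+k')\theta_i\rceil$ is either $0$ or $1$. Let
$A(k,k')\subset\{1,\ldots,n\}$ be the set of those $i$ for which it is
$1$. Then
\begin{equation}\label{carry}
d_{k+k'}=d_k+d_{k'}+|A(k,k')| .
\end{equation}
For $l>0$, consider the family of sets
$$
\cA_l=\{A(k,l-k)\;:\;0<k<l,\ \ d_k\ge 0,\ \ d_{l-k}\ge 0\}.
$$
By (\ref{carry}), each member of it has at most $d_l$ elements.

Let $d\ge 0$ and let $\cA$ be any family of subsets of
$\{1,\ldots,n\}$ with at most $d$ elements each. We say that another
such family $\cC$ {\em lies under} $\cA$ if every member of $\cA$
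contains a member of $\cC$. Put
\begin{equation}\label{rank}
r(d,\cA)=\min\Big\{\sum_{C\in\cC}(d+1-|C|)\;:\;
\cC\mbox{ lies under }\cA\Big\}.
\end{equation}
This number is zero if $\cA$ is empty. It never exceeds $d+1$ (take
$\cC=\{\emptyset\}$), and it equals $d+1$ if $\emptyset\in\cA$. Define
\begin{equation}\label{Q}
Q(t)=\sum_{l>0,\ d_l\ge 0}\big(d_l+1-r(d_l,\cA_l)\big)\,t^l .
\end{equation}
This expression involves only the Seifert invariants. It is a
polynomial of degree at most $l_0=\alpha+n/e$, where $\alpha$ is the
least common multiple of the $\alpha_i$. Indeed, for $l>l_0$ one has
$d_\alpha=\alpha e>0$, $d_{l-\alpha}\ge(l-\alpha)e-n\ge 0$ and
$A(\alpha,l-\alpha)=\emptyset$, so that $\emptyset\in\cA_l$.

\begin{theorem}\label{theo1}
For every configuration $\pp$, the coefficients of the polynomial
$P_{\pp}(t)-Q(t)$ are non-negative. The configurations for which
$$
P_{\pp}(t)=Q(t)
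$$
form a non-empty Zariski open set. It contains all $\pp$ whose
coordinates are algebraically independent over $\Q$.
\end{theorem}

\begin{corollary}
The embedding dimension of a generic weighted homogeneous singularity
with the given Seifert invariants is $Q(1)$, and no weighted
homogeneous singularity with these invariants has a smaller one. In
particular, for $n\ge 3$, the corresponding oriented Seifert manifold
is the link of a weighted homogeneous hypersurface singularity if and
only if $Q(1)=3$. In this case $Q(t)=t^{w_1}+t^{w_2}+t^{w_3}$, where
the $w_i$ are the weights of the coordinates.
\end{corollary}

\begin{PROOF}
For a set $A$ of indices, put $g_A=\prod_{i\in A}(x-p_i)$. For $d$ and
$\cA$ as in (\ref{rank}), put
$$
W(d,\cA)=\sum_{A\in\cA}g_A\cdot V_{d-|A|}\subset V_d .
$$
The first step is a reduction to linear algebra of the kind used in
\cite{NO}.

\begin{lemma}\label{lemma1}
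If $l>0$ and $d_l\ge 0$, then
$(\m/\m^2)_l\cong V_{d_l}/W(d_l,\cA_l)$.
\end{lemma}

\begin{proof}
The space $(\m^2)_l$ is the sum of the spaces $R_kR_{l-k}$ over
$0<k<l$. Such a summand is zero unless both $d_k$ and $d_{l-k}$ are
non-negative. If they are, the products of elements of $V_{d_k}$ and
$V_{d_{l-k}}$ span $V_{d_k+d_{l-k}}$. Identify $R_l$ with $V_{d_l}$ by
means of (\ref{ring}). By (\ref{carry}), the summand becomes
$g_A\cdot V_{d_l-|A|}$ with $A=A(k,l-k)$.
\end{proof}

If $\cC$ lies under $\cA$, then $W(d,\cA)\subset W(d,\cC)$. The space
$g_C\cdot V_{d-|C|}$ has dimension $d+1-|C|$. Therefore
\begin{equation}\label{upper}
\dim W(d,\cA)\le r(d,\cA)
\end{equation}
for every configuration. Together with Lemma~\ref{lemma1}, this proves
the first assertion.

For the opposite inequality we use the following result, conjectured
in \cite{DSY} and proved independently in \cite{Lov} and \cite{YH}.

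\smallskip
\noindent{\bf GM-MDS theorem}. {\it Let $B_1,\ldots,B_{d+1}$ be
$d$-element subsets of $\{1,\ldots,N\}$ such that
\begin{equation}\label{mds}
|J|+\Big|\bigcap_{j\in J}B_j\Big|\le d+1
\end{equation}
for every non-empty $J\subset\{1,\ldots,d+1\}$. Let $y_1,\ldots,y_N$
be independent variables. Then the polynomials
$\prod_{i\in B_j}(x-y_i)$, $j=1,\ldots,d+1$, are linearly independent
over $\Q(y_1,\ldots,y_N)$.}
\smallskip

Thus the determinant formed by the coefficients of these polynomials
is a non-zero element of $\Z[y_1,\ldots,y_N]$. Consequently the
polynomials are linearly independent over $\C$ once the $y_i$ are
replaced by complex numbers algebraically independent over $\Q$. The
same holds for fewer than $d+1$ sets satisfying (\ref{mds}): one
completes them to $d+1$ sets by pairwise disjoint $d$-element sets of
new indices, which preserves (\ref{mds}).

The next lemma is the dual form of the formula of \cite{BGM} for
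intersections of subspaces spanned by columns of a generic Vandermonde
matrix. We derive it from the GM-MDS theorem by the usual uncrossing
argument for submodular functions.

\begin{lemma}\label{lemma2}
If $p_1,\ldots,p_n$ are algebraically independent over $\Q$, then
$\dim W(d,\cA)=r(d,\cA)$.
\end{lemma}

\begin{proof}
We may assume that $\cA$ is not empty. Take $d+2$ copies of each
$A\in\cA$ and enlarge each copy to a $d$-element set by new indices,
using no new index twice. This gives sets $B_j$, $j\in K$. Attach
numbers $p_i$ to the new indices so that all the numbers, old and new,
are algebraically independent. Each polynomial $g_{B_j}$ belongs to
$W(d,\cA)$.

For a non-empty $J\subset K$, put $B_J=\bigcap_{j\in J}B_j$ and
$\rho(J)=d+1-|B_J|$. The function $\rho$ is non-decreasing. If
$J\cap J'\ne\emptyset$, then $B_J\cap B_{J'}=B_{J\cup J'}$ and
$B_J\cup B_{J'}\subset B_{J\cap J'}$, whence
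\begin{equation}\label{subm}
\rho(J\cup J')+\rho(J\cap J')\le\rho(J)+\rho(J') .
\end{equation}
Let $I\subset K$ be maximal by inclusion with the property that
$|J|\le\rho(J)$ for all non-empty $J\subset I$. This property is
exactly (\ref{mds}). Hence $|I|\le d+1$, and the GM-MDS theorem gives
\begin{equation}\label{lower}
\dim W(d,\cA)\ge |I| .
\end{equation}

Call a non-empty $J\subset I$ {\em tight} if $|J|=\rho(J)$. All
one-element subsets of $I$ are tight. If two tight sets $J$ and $J'$
meet, then (\ref{subm}) gives
$$
\rho(J\cup J')\le |J|+|J'|-|J\cap J'|=|J\cup J'| ,
$$
so their union is tight. Therefore the maximal tight sets
$I_1,\ldots,I_q$ form a partition of $I$. With $C_s=B_{I_s}$, one has
\begin{equation}\label{size}
|I|=\sum_{s=1}^q(d+1-|C_s|),\qquad q\le d+1 .
\end{equation}

Every set $B_j$, $j\in K$, contains one of the sets $C_s$. This is
clear for $j\in I$. If $j\notin I$, the maximality of $I$ provides a
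subset $J\subset I$ with $\rho(J\cup\{j\})\le |J|$. It is not empty,
since $\rho(\{j\})=1$. The chain
$$
|J|\le\rho(J)\le\rho(J\cup\{j\})\le |J|
$$
shows that $J$ is tight and that $B_J\subset B_j$. If $I_s$ is the
maximal tight set containing $J$, then $C_s\subset B_J\subset B_j$.

Moreover, every $A\in\cA$ contains one of the sets $C_s$. Indeed, since
$q\le d+1$, two of the $d+2$ enlarged copies of $A$ contain the same
$C_s$, and the intersection of these two copies is $A$. So the sets
$C_s$ which are contained in $\{1,\ldots,n\}$ form a family lying
under $\cA$. All terms of the sum in (\ref{size}) are positive, and
therefore $|I|\ge r(d,\cA)$. It remains to apply (\ref{upper}) and
(\ref{lower}).
\end{proof}

Lemmas \ref{lemma1} and \ref{lemma2} give $P_{\pp}(t)=Q(t)$ when the
$p_i$ are algebraically independent. The dimension of $W(d_l,\cA_l)$
is the rank of a matrix whose entries are polynomials in $\pp$. Hence,
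for each $l$, equality in (\ref{upper}) is a Zariski open condition.
For $l>l_0$ it holds for all $\pp$, because $\emptyset\in\cA_l$. Thus
the set where $P_{\pp}(t)=Q(t)$ is a finite intersection of open sets.
\end{PROOF}

One might hope that the families $\cA_l$ are special enough to admit
a simpler formula. The next statement shows that they are not.

\begin{theorem}\label{theo2}
Let $A_1,\ldots,A_m$, $m\ge 2$, be distinct $d$-element sets with
union $\{1,\ldots,n\}$. Then there are Seifert invariants with $n$
legs and with $e>0$, and an integer $a>0$, such that $d_a=d$ and
$\cA_a=\{A_1,\ldots,A_m\}$. For these invariants and for every
configuration $\pp$, one has
$$
(\m/\m^2)_a\cong V_d/\langle g_{A_1},\ldots,g_{A_m}\rangle .
$$
\end{theorem}

\begin{proof}
Choose pairwise coprime integers $a_1,\ldots,a_m\ge 2$, and put
$a=a_1\cdots a_m$ and $k_j=a/a_j$. The group $\Z/a\Z$ is the direct
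sum of the cyclic groups of orders $a_j$ generated by the $k_j$. So
for each $i$ there is a unique $\theta_i\in\frac1a\Z\cap[0,1)$ such
that, modulo $\Z$,
$$
k_j\theta_i\equiv -1/a_j\ \mbox{ if }i\in A_j,\qquad
k_j\theta_i\equiv 0\ \mbox{ if }i\notin A_j .
$$
It is not zero, since $i$ lies in some $A_j$. Put
$b=d/a+\sum_i\theta_i$. Then $k_jb\equiv(d-|A_j|)/a_j=0$ for every
$j$. The numbers $k_j$ have no common factor, so $b$ is an integer. We
obtain Seifert invariants with $e=d/a>0$ and $d_a=d$.

Let $0<k<a$. Write $k\equiv\sum_j u_jk_j \pmod a$ with
$0\le u_j<a_j$, and let $J=\{j:u_j\ne 0\}$; this set is not empty.
Since $a\theta_i$ is an integer, the index $i$ belongs to $A(k,a-k)$
if and only if $k\theta_i\notin\Z$. Modulo $\Z$, the number
$-k\theta_i$ is the sum of the fractions $u_j/a_j$ over all $j\in J$
with $i\in A_j$. As the denominators are pairwise coprime, this sum is
an integer only when it is empty. Therefore
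$$
A(k,a-k)=\bigcup_{j\in J}A_j .
$$
If $d_k$ and $d_{a-k}$ are non-negative, this set has at most $d$
elements, and so it is one of the $A_j$. Conversely,
$d_{k_j}=k_je-|A_j|/a_j=0$, and (\ref{carry}) then gives
$d_{a-k_j}=0$. Hence each $A_j$ belongs to $\cA_a$. The last assertion
follows from Lemma~\ref{lemma1}.
\end{proof}

Suppose that $d\ge 1$ and that $d+1$ sets of size $d$ satisfy
(\ref{mds}). Then they are distinct, and a set $C$ with $|C|\le d$ is
contained in at most $d+1-|C|$ of them. So the minimum (\ref{rank})
for this family is $d+1$. In view of Theorem~\ref{theo2}, the GM-MDS
theorem as stated above is therefore a special case of
Theorem~\ref{theo1}.

\begin{example}
Let $d=3$ and let $\cA_a$ consist of $\{1,2,3\}$, $\{1,2,4\}$,
$\{1,2,5\}$ and $\{3,4,5\}$. The two obvious choices $\cC=\cA_a$ and
$\cC=\{\emptyset\}$ both give the value $4$ in (\ref{rank}). The
minimum is $3$, attained at $\cC=\{\{1,2\},\{3,4,5\}\}$. Thus one
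generator of degree $a$ is needed.
\end{example}

\begin{example}
Take $d=2$, three disjoint pairs, and $(a_1,a_2,a_3)=(2,3,5)$. The
construction gives $b=4$ and six legs, each of the Seifert pairs
$(2,1)$, $(3,2)$, $(5,4)$ occurring twice. Write
$l=6u+10v+15w+30\delta$ with $0\le u<5$, $0\le v<3$, $0\le w<2$. Then
$d_l=2\delta$. The family $\cA_l$ is empty for $l=6,10,15$, consists
of the three pairs for $l=30$, and contains $\emptyset$ for every other
$l>0$ with $\delta\ge 0$. Hence $Q(t)=t^6+t^{10}+t^{15}$, and the
generic singularity is a hypersurface. A fourth generator, of degree
$30$, is needed exactly when the three pairs of points are {\em in
involution}, i.e. when their quadratic polynomials are linearly
dependent. This is a jump of the kind found in \cite{NO}.
\end{example}

Such jumps can be combined in the manner of the constructions of von
Staudt and Mn\"ev \cite{Mn}.

\begin{corollary}
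Consider a non-empty finite system of equations of the forms
$\lambda_i+\lambda_j=1$ and $\lambda_i\lambda_j=\lambda_k$. One can
construct from it Seifert invariants and integers $a$ and $N$ with the
following property. The coefficient of $t^a$ in $P_{\pp}(t)$ is always
at most $N$, and it equals $N$ for some $\pp$ if and only if the
system has a solution with all $\lambda_i\in\C\setminus\{0,1\}$.
\end{corollary}

\begin{proof}
We first rewrite the system as a list of conditions on distinct
points, each saying that three disjoint pairs are in involution. The
cross-ratio satisfies
\begin{gather*}
[x_1,x_2,x_3,x_4]+[x_1,x_3,x_2,x_4]=1,\\
[x_1,x_2,x_3,x_4]\cdot[x_1,x_2,x_4,x_5]=[x_1,x_2,x_3,x_5].
\end{gather*}
Take a separate group of four points for each unknown occurring in the
system, of four points for each additive equation, and of five points
for each multiplicative one. Require every cross-ratio in the identity
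attached to an equation to be equal to the cross-ratio of the
quadruple attached to the corresponding unknown. The groups can be
made disjoint by independent projective transformations. So these
requirements can be met by distinct points if and only if the system
has a solution in $\C\setminus\{0,1\}$.

Each requirement says that two disjoint ordered quadruples $(x_i)$ and
$(z_i)$ have the same cross-ratio. Introduce four new points $y_i$.
Demand that the pairs $\{x_i,y_i\}$ be in involution for $i=1,2,3$ and
for $i=1,2,4$, and likewise for the pairs $\{y_i,z_i\}$. Two disjoint
pairs determine a projective involution. Hence these four conditions
say that $(y_i)$ is the image of each of the two quadruples under an
involution, and they imply the equality of the cross-ratios.
Conversely, let $\varphi$ be a projective transformation with
$\varphi(x_i)=z_i$. In a suitable coordinate $\xi$ it is
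$\xi\mapsto\mu\xi$ or $\xi\mapsto\xi+1$. Let $\tau$ be
$\xi\mapsto c/\xi$ or $\xi\mapsto c-\xi$ respectively. Then $\tau$ and
$\varphi\tau$ are involutions, and the points $y_i=\tau(x_i)$ satisfy
the four conditions. No $x_i$ is fixed by $\varphi$, so for a general
$c$ the points $y_i$ avoid any given finite set.

Let $N$ be the number of conditions obtained. Add $3N$ new indices,
forming a set $U$ divided into triples $U_1,\ldots,U_N$. Apply
Theorem~\ref{theo2}, with $d=3N-1$, to the sets
$(U\setminus U_s)\cup\pi$, where $1\le s\le N$ and $\pi$ runs through
the three pairs of the $s$-th condition. By Lagrange interpolation,
$V_d=\bigoplus_s g_{U\setminus U_s}\cdot V_2$. The three polynomials
of the $s$-th condition lie in the $s$-th summand. They span a
subspace of codimension one in it if the condition holds, and the
whole summand otherwise. Thus $\dim(\m/\m^2)_a$ is the number of
conditions satisfied by $\pp$.
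\end{proof}

Theorem~\ref{theo1} has an analogue for modules. For
$\cc=(c_0,c_1,\ldots,c_n)\in\Z^{n+1}$ and $l\in\Z$, put
$$
h_i(l)=\lceil l\theta_i+c_i/\alpha_i\rceil,\qquad
d_l^{\cc}=lb+c_0-\sum_{i=1}^n h_i(l),
$$
and let $M=\bigoplus_{l\in\Z}M_l$ be the graded $R$-module with
$$
M_l=T^l\cdot\prod_{i=1}^n(x-p_i)^{h_i(l)}\cdot V_{d_l^{\cc}} .
$$
By \cite{Wat}, these modules represent all divisor classes of $R$, and
the canonical module corresponds to
$\cc=(-2,1-\alpha_1,\ldots,1-\alpha_n)$. Let $\cA_l^{\cc}$ be the
family of the sets
$$
\{i\;:\;\lceil k\theta_i\rceil+h_i(l-k)\ne h_i(l)\},
$$
where $k$ runs through the positive integers with $d_k\ge 0$ and
$d_{l-k}^{\cc}\ge 0$. The difference
$\lceil k\theta_i\rceil+h_i(l-k)-h_i(l)$ is again $0$ or $1$. So the
proof of Lemma~\ref{lemma1} identifies
$(\m M)_l=\sum_{k>0}R_kM_{l-k}$ with $W(d_l^{\cc},\cA_l^{\cc})$
whenever $d_l^{\cc}\ge 0$. One has $d_l^{\cc}<0$ for $l\ll 0$, and
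$\emptyset\in\cA_l^{\cc}$ for $l\gg 0$ (take $k=\alpha$). The
inequality (\ref{upper}), Lemma~\ref{lemma2} and the semicontinuity of
rank now prove the following.

\begin{theorem}\label{theo3}
For all $\pp$ in a non-empty Zariski open set, which contains the
configurations with algebraically independent coordinates, one has
$$
\sum_{l\in\Z}\dim(M/\m M)_l\cdot t^l=
\sum_{l\,:\,d_l^{\cc}\ge 0}
\big(d_l^{\cc}+1-r(d_l^{\cc},\cA_l^{\cc})\big)\,t^l .
$$
For an arbitrary $\pp$, each coefficient on the left is at least the
corresponding one on the right. In particular, the Cohen--Macaulay
type of a generic weighted homogeneous singularity with the given
Seifert invariants is the value of the right hand side at $t=1$ for
$\cc=(-2,1-\alpha_1,\ldots,1-\alpha_n)$.
\end{theorem}

\end{document}
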